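# Choice from thin sets and well orders without new parameters in the class of trees

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Lifsches and Shelah proved that a tree with a monadically definable choice function has a definable well order, after new parameters are added. We show that no new parameters are needed, and that the formula for the well order can be computed from the choice formula alone. It even suffices that the formula chooses from chains of order type $\mathbb Z$ and from antichains of finite rank. The trees are arbitrary, of any cardinality. Applied to the full binary tree, the theorem proves the conjecture of Bilkowski and Skrzypczak that there is no definable choice function on thin trees.

## 0. Introduction

A *tree* is a partial order in which the predecessors of each element form a chain. It need not be rooted, connected or well founded. Formulas are monadic second-order, with set variables ranging over all subsets. Given a tuple $\bar P$ of subsets of a tree $T$, we say that $\varphi(x,X,\bar P)$ *chooses from* $X$ if exactly one $x\in X$ satisfies it. It *defines a choice function* if it chooses from every nonempty set. A definable well order yields a definable choice function. Zermelo's proof of the converse quantifies over families of sets, so it is not available in monadic logic.

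Lifsches and Shelah [LiSh] call a tree *tame* if its branching has a finite bound and its branches are scattered, with a finite bound on their Hausdorff degrees. They prove that a tame tree which does not embed $2^{<\omega}$ has a well order definable with suitable parameters, and that no other tree has a choice function definable with parameters.

This leaves two questions. First, the parameters of their well order are unrelated to the given choice function. Can the given parameters be used instead? Second, how simple can the sets be on which choice fails? A subtree of $2^{<\omega}$ is *thin* if it has only countably many infinite branches. Bilkowski and Skrzypczak [BiSk] conjectured in 2013 that no formula chooses from all nonempty subsets of thin trees.

One theorem answers both questions. Write $T_{\ge x}=\{y:y\ge x\}$. A set $X\subseteq T$ has *rank* $\ge0$ if it is nonempty. It has rank $\ge k+1$ if there are $x_0<x_1<\cdots$ in $T$ such that every *slice* $X\cap(T_{\ge x_i}\setminus T_{\ge x_{i+1}})$ has rank $\ge k$. Call $X$ *$r$-small* if it is a chain of order type $\mathbb Z$ or a nonempty antichain of rank $\le r$.

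**Theorem.** *From a formula $\varphi(x,X,\bar Z)$ one can compute $r<\omega$ and a formula $\psi(x,y,\bar Z)$ with the following property. For every tree $T$ and every $\bar P$, if $\varphi(x,X,\bar P)$ chooses from all $r$-small subsets of $T$, then $\psi(x,y,\bar P)$ well orders $T$.*

The proof also classifies the pairs $(T,\bar P)$ that have a definable choice function, by four obstructions (3.1 and 5.3). For the binary tree we obtain:

**Conclusion.** *Every formula, with any parameters, fails to choose from some nonempty antichain of $2^{<\omega}$ of finite rank. The downward closure of such an antichain is thin, so the Bilkowski–Skrzypczak conjecture holds. For each fixed $r$, on the other hand, some formula chooses from all nonempty antichains of rank $\le r$.*

We also show that it is decidable whether a regular class of binary trees has a uniformly definable choice function (5.5).

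The undefinability of choice in $2^{<\omega}$ is due to Gurevich and Shelah [GuSh], and Carayol and Löding [CaLo] gave a proof by pumping. The thin conjecture strengthens that theorem. It is the hypothesis on which [BiSk] rests the completeness of a test for bi-unambiguous tree languages; see [Bl] for the surrounding algebraic problems. We know of no earlier proof. Choice without parameters on finitary countable chains was studied by Michielini and Skrzypczak [MiSk].

Several ideas are borrowed. The use of $\mathbb Z$-sequences, and of a lexicographic order along a well founded decomposition, comes from [LiSh]. The setting of §2 is essentially that of the thin algebras of [BIS] and [BiSk]. Extracting an invariant order from a finite semigroup action has precedents in [HoMc] and [Tr]. The induction on ideals in §4 is the one used for factorization forests [Co].

The tools are in §1. The negative results are in §§2,3, and their main new ingredient is Lemma 2.3. The well order is built in §§4,5.

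## 1. Composition of trees

Fix the length of $\bar P$ and regard its members as colours. From now on every tree is coloured, and formulas may mention $<$ and the colours but no other parameters.

**Definition 1.1.** An *initial segment* is a downward closed chain, possibly empty. A *cone* is a nonempty upward closed set $K$ any two of whose elements have a common lower bound in $K$. For example, $T_{\ge x}$ is a cone. The *base* $b(K)$ is the initial segment of all elements outside $K$ that lie below every element of $K$.

**Fact 1.2.**

1. *An element outside a cone $K$ that lies below some element of $K$ belongs to $b(K)$.*
2. *Two cones that meet are nested. If $K'\subsetneq K$ are cones, then $b(K)\subseteq b(K')$ and $b(K')\cap K\ne\emptyset$.*
3. *An upward closed set is the disjoint union of its maximal cones, called its components.*

**Proof.** (1) Let $y<x\in K$ with $y\notin K$, and let $x'\in K$. A common lower bound $z\in K$ of $x,x'$ is comparable with $y$, and $z\le y$ is impossible. So $y<x'$.

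(2) A cone containing $x$ is the upward closure of its trace on the chain $\{y:y\le x\}$. These traces are final segments of the chain, so they are nested. For the last assertion take a common lower bound in $K$ of a point of $K'$ and a point of $K\setminus K'$.

(3) Having a common lower bound in the set is an equivalence relation. ∎

**Definition 1.3.**

1. A *context* is a tree $C$ with a distinguished initial segment, its *spine*. The tree $C[S]$ is the disjoint union of $C$ and $S$, with $S$ above the spine and incomparable with the rest of $C$.
2. For contexts $C_i$ indexed by a chain, $\sum_i C_i$ is their disjoint union, with the spine of $C_i$ below all of $C_j$ whenever $i<j$. Its spine is the union of the spines. Finite sums are written as products. The sums of copies of $C$ indexed by $\omega$ and by its reverse $\omega^*$ are $C^\omega$ and $C^{\omega^*}$.
3. A *double context* $D$ is a tree with two distinguished initial segments. Placing mutually incomparable trees $S_0,S_1$ above them gives $D[S_0,S_1]$. Filling only one place gives the contexts $D[\cdot,S]$ and $D[S,\cdot]$.
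4. For cones $K'\subseteq K$, the context $K/K'$ is $K\setminus K'$ with spine $b(K')\cap K$. We define $T/K'$ in the same way.

By 1.2 we have $T=(T/K)[K]$ and $K=(K/K')[K']$. If $K_0,K_1\subseteq K$ are disjoint cones, then $K=D[K_0,K_1]$, where $D[\cdot,K_1]=K/K_0$ and $D[K_0,\cdot]=K/K_1$. For a decreasing sequence of cones indexed by $\omega$, $\omega^*$ or $\mathbb Z$, the union is a cone and equals $(\sum_iK_i/K_{i+1})[\bigcap_iK_i]$.

The *$n$-theory* $Th^n$ of a structure is the set of its true sentences of quantifier depth $\le n$. We write $\equiv_n$ for equality of $n$-theories. In a fixed finite vocabulary there are finitely many $n$-theories. One can compute a finite list of mutually exclusive sentences, the *formally possible* theories, which includes an axiom for each of them.

**Theorem 1.4 (composition).** *The operations in 1.3(1)–(3) preserve $\equiv_n$, also in the presence of finitely many further unary predicates.*

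**Proof.** This is the usual composition argument of [Sh]. Play the monadic Ehrenfeucht–Fraïssé game separately in each part. The order between points of different parts depends only on the parts and on membership in the distinguished segments, so the strategies combine. ∎

Thus the $n$-theories of contexts form a finite monoid, which acts on the $n$-theories of trees. Regrouping sums gives, for $k\ge1$,

$$(s^k)^\omega=s^\omega=ss^\omega,\qquad s(s's)^\omega=(ss')^\omega,\qquad (s^k)^{\omega^*}=s^{\omega^*}=s^{\omega^*}s.\tag{1}$$

**Fact 1.5.** *Let $\mathcal S$ be a finite semigroup.*

1. *Every element has an idempotent power. Every sufficiently long product contains a block of consecutive factors whose product is idempotent.*
2. *For an idempotent $e$, the set $e\mathcal Se$ is a monoid with identity $e$. An element with a one-sided inverse in it is a unit and has a power equal to $e$. The non-units are closed under products. If $f\ne e$ is an idempotent in $e\mathcal Se$, then $f\mathcal Sf\subsetneq e\mathcal Se$.*
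3. *Suppose $\mathcal S$ is a monoid, $e,f$ are idempotent, $u=euf$, and $\mathcal Se\mathcal S=\mathcal Su\mathcal S=\mathcal Sf\mathcal S$. Then $uv=e$ and $vu=f$ for some $v$.*
4. *Let $\delta$ be a limit ordinal, and let $c(i,j)\in\mathcal S$ satisfy $c(i,j)c(j,k)=c(i,k)$ for $i<j<k<\delta$. Then $c$ is constant on the pairs from some unbounded subset of $\delta$.*

**Proof.** Parts (1) and (2) are standard, the second half of (1) being a consequence of Ramsey's theorem. Part (4) is [Sh, Theorem 1.1].

For (3) write $e=aub=ae(ub)$. Then $e=a^ke(ub)^k$ for all $k$. Taking $(ub)^k$ idempotent gives $e=e(ub)^k=(ub)^k$, so $e=uv_0$ for some $v_0$. Symmetrically $f=wu$ for some $w$. Put $v=fv_0$. Then $uv=e$ and $vu=wuv_0u=weu=f$. ∎

**Fact 1.6.**

1. *Rank is monotone, and a finite union of sets of rank $\le k$ has rank $\le k$.*
2. *A subset of $S$ has the same rank in $S$ and in $C[S]$.*
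3. *In $(\sum_{i<\omega}C_i)[F]$, if $X$ misses $F$ and every $X\cap C_i$ has rank $\le k$, then $X$ has rank $\le k+1$.*
4. *For each $r$, being $r$-small is expressible by a formula.*

**Proof.** (1) Use induction on $k$, passing to a subsequence of the $x_i$.

(2) Suppose all slices of $X\subseteq S$ along $x_0<x_1<\cdots$ are nonempty. If $x_1\in C$, then $x_1$ is below all of $S$ and the first slice is empty. So $x_1,x_2,\ldots\in S$, and induction on the rank applies.

(3) Suppose all slices along $x_0<x_1<\cdots$ have rank $\ge k+1$. By (1) each slice meets infinitely many $C_i$, so $x_1$ lies on the spine of some $C_j$. But then the first slice is contained in $C_0\cup\dots\cup C_j$, a contradiction.

(4) Quantify over the sequences as subsets of order type $\omega$. ∎

## 2. Thin terms

Fix a double context $D$, a tree $F$ and a number $q$. In this section "theory" means $q$-theory, and further unary predicates are allowed. Put $D_0(V)=D[\cdot,V]$ and $D_1(V)=D[V,\cdot]$.

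**Definition 2.1.** We define *terms* $t$, their degrees, and trees $t[U]$ by induction.

1. The symbol $\bullet$ is a term of degree $0$ with one leaf, and $\bullet[U]=U$.
2. A pair $t=(t_0,t_1)$ of terms is a term. Its degree is the larger of their degrees, and $t[U]=D[t_0[U],t_1[U]]$.
3. A periodic sequence $t=(t_i,d_i)_{i<\omega}$, with terms $t_i$ and $d_i\in\{0,1\}$, is a term, called a *comb*. Its degree is $1+\max_i\deg t_i$, and $t[U]=\big(\sum_i D_{d_i}(t_i[U])\big)[F]$.

In (2) and (3) the set of leaves of $t$ is the disjoint union of the sets of leaves of the $t_i$. So $t[U]$ contains one copy of $U$ for each leaf, and these copies are pairwise incomparable. Removing the copy at the leaf $v$ leaves a context $t_v\langle U\rangle$. Substituting $t'$ for every leaf of $t$ gives a term $t\circ t'$ of degree at most $\deg t+\deg t'$. Powers of terms refer to $\circ$.

A *$U$-step* is a context $D_d(t'[U])$, and its degree is that of $t'$. We shall use two observations.

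(a) *The context $t_v\langle U\rangle$ is a finite product of $U$-steps of degree $\le\deg t$, nonempty unless $t=\bullet$.* This follows by induction on $t$. For a comb, note that each of its tails is a comb and that $D_d(V)[V']=D_{1-d}(V')[V]$.

(b) *If $P$ is a nonempty finite product of $U$-steps of degree $\le k$, then $P^\omega[F]=t[U]$ for a term $t$ of degree $\le k+1$. Also $P[t'[U]]=t''[U]$ for a term $t''$ of degree $\le\max(k,\deg t')$.* This is immediate from the definition.

By 1.4 the theories of $t[U]$ and $t_v\langle U\rangle$ depend only on $a=Th^q(U)$. We denote them by $t(a)$ and $t_v(a)$. Then

$$t_v(a)\,a=t(a),\qquad (t\circ t')(a)=t(t'(a)),\qquad (t\circ t')_{vw}(a)=t_v(t'(a))\,t'_w(a).\tag{2}$$

Let $H(a)=\{t(a):t\text{ a term}\}$. If $b\in H(a)$ then $H(b)\subseteq H(a)$. Call $a$ *minimal* if $H(b)=H(a)$ for all $b\in H(a)$. By finiteness, every $H(a)$ contains a minimal theory.

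**Claim 2.2.** *Let $N$ bound the number of theories of trees and the number of theories of contexts. For every $a$ and $t\ne\bullet$ there is a term $t'\ne\bullet$ of degree $\le N2^N$ with $t'(a)=t(a)$ and $\{t'_v(a)\}_v=\{t_v(a)\}_v$.*

**Proof.** Call the pair $(t(a),\{t_v(a)\}_v)$ the profile of $t$. Replacing the constituents of a pair or comb by terms with the same profiles preserves its profile. There are at most $N2^N$ profiles. So for some $d\le N2^N$, the terms $\ne\bullet$ of degree $\le d+1$ have the same profiles as those of degree $\le d$. By induction on terms, every term $\ne\bullet$ has one of these profiles. ∎

The next lemma gives a term whose value cannot be changed by altering any single leaf.

**Lemma 2.3.** *If $a$ is minimal, there is a term $t\ne\bullet$ such that $t(a)=a$ and $t_v(a)\,b=a$ for every leaf $v$ and every $b\in H(a)$.*

**Proof.** Let $H=H(a)$, and let $U$ have theory $a$. Let $\mathcal S$ be the semigroup of theories of nonempty finite products of $U$-steps. By (b) it acts on $H$. By (a), $t_v(b)\in\mathcal S$ whenever $b\in H$ and $t\ne\bullet$. For $s\in\mathcal S$ put $s^\infty=s^\omega\, Th^q(F)$. By (b) and (1),

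$$s^\infty\in H,\qquad ss^\infty=s^\infty,\qquad (s^k)^\infty=s^\infty.\tag{3}$$

Minimality says that for all $b,b'\in H$ some term $t$ has $t(b)=b'$.

*Step 1. The least forced ideal.* Call a two-sided ideal $I$ of $\mathcal S$ *forced* if there are $t\ne\bullet$ and $b\in H$ such that $t_v(b)\in I$ for all leaves $v$. By minimality and (2), composing $t$ with other terms on both sides lets us prescribe both $b$ and $t(b)$ arbitrarily in $H$.

The ideal $\mathcal S$ is forced. If $I$ and $I'$ are forced, then so is $II'\subseteq I\cap I'$, by composing suitable witnesses. Hence there is a least forced ideal $I$, and $II=I$.

It suffices to show that every member of $I$ is constant on $H$. Indeed, take a witness $t$ for $I$ with $b=t(b)=a$. Each $t_v(a)$ is then constant and fixes $a$.

Suppose some member of $I$ is not constant. Call a relation on $H$ *invariant* if every $s\in\mathcal S$ preserves it. For an invariant equivalence relation $\theta$, say that $s$ is *constant modulo $\theta$* if $sH$ lies in one class. A product with such a factor is again constant modulo $\theta$. Fix a maximal invariant equivalence relation $\theta$ such that some member of $I$ is not constant modulo $\theta$.

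*Step 2. An invariant preorder.* Since $II=I$, that member is an arbitrarily long product of members of $I$. By 1.5(1), some idempotent $e\in I$ is not constant modulo $\theta$. Choose such an $e$ with $|e\mathcal Se|$ least.

Let $R\subseteq I$ be the set of non-units of $e\mathcal Se$. By 1.5(2) every idempotent in $R$ is constant modulo $\theta$. Hence so is every sufficiently long product of members of $R$. Start from $e$, and multiply on the right by members of $R$ for as long as the product can be kept nonconstant modulo $\theta$. This gives $c\in e\mathcal Se$ such that $c$ is not constant modulo $\theta$, but $cg$ is for every $g\in R$.

Put $z=e^\infty$. A unit $g$ of $e\mathcal Se$ has a power equal to $e$, so (3) gives $g^\infty=z$ and $gz=z$. In particular $ez=z$. Since $c=ce$, there is $u\in eH$ such that $cu$ and $cz$ are not $\theta$-equivalent.

Let $\chi(x)=0$ if $cx\mathrel\theta cz$, and $\chi(x)=1$ otherwise. Define

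$$x\preceq y\iff \chi(px)\le\chi(py)\ \text{ for all }p\in\mathcal S\cup\{\mathrm{id}\}.$$

This is an invariant preorder containing $\theta$. Write $x\approx y$ for $x\preceq y\preceq x$.

We claim that $z\preceq u$. Given $p$, put $g=epe$, so that $cpz=cgz$ and $cpu=cgu$. If $g$ is a unit, then $\chi(pz)=0$. If $g\in R$, then $\chi(pz)=\chi(pu)$. This proves the claim. Since $\chi(z)=0$ and $\chi(u)=1$, we also have

$$ez=z,\qquad eu=u,\qquad z\not\approx u.\tag{4}$$

The equivalence relation $\theta'$ generated by $\preceq$ is invariant. It properly contains $\theta$, as it relates $z$ to $u$. By maximality, every member of $I$ is constant modulo $\theta'$.

*Step 3. Shortening zigzags.* For $k\ge1$, let $Z_k^-(x)$ be the set of endpoints $x_k$ of alternating sequences $x\succeq x_1\preceq x_2\succeq\cdots x_k$. Define $Z_k^+(x)$ likewise, starting with $x\preceq x_1$. Let $Z_0^\pm(x)$ be the $\approx$-class of $x$. Each $s\in\mathcal S$ maps $Z_k^\pm(x)$ into $Z_k^\pm(sx)$.

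Choose $\alpha\in H$ maximal and $\beta\in H$ minimal for $\preceq$. A first step upwards from $\alpha$, or downwards from $\beta$, stays in the same $\approx$-class. Hence

$$Z_{k+1}^+(\alpha)\subseteq Z_k^-(\alpha),\qquad Z_{k+1}^-(\beta)\subseteq Z_k^+(\beta).$$

Since $a$ is minimal, there are terms $t',t''$ with $t'(\alpha)=\beta$ and $t''(\beta)=\alpha$. Each $t'_v(\alpha)$ sends $\alpha$ to $\beta$, so it maps $Z^-_{k+2}(\alpha)$ into $Z^+_{k+1}(\beta)$. Each $t''_w(\beta)$ maps the latter set into $Z^-_k(\alpha)$.

Choose $j$ so that $Z^-_{2j}(\alpha)$ is the whole $\theta'$-class of $\alpha$. By Step 1 there is $t^*\ne\bullet$ with $t^*(\alpha)=\alpha$ and all $t^*_v(\alpha)\in I$. These elements fix $\alpha$ and are constant modulo $\theta'$, so they map $H$ into $Z^-_{2j}(\alpha)$.

Put $t=(t''\circ t')^j\circ t^*$. By (2), every $t_v(\alpha)$ maps $H$ into the $\approx$-class of $\alpha$. So the elements of $\mathcal S$ that are constant modulo $\approx$ form a forced ideal. This ideal contains $I$, and hence $e$, contradicting (4). ∎

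## 3. Symmetric trees

**Definition 3.1.** An *$n$-fork* is a pair $(D,S)$, with $D$ a double context and $S$ a nonempty tree, such that for $E=D[\cdot,S]$ we have

$$D[S,S]\equiv_nS,\qquad D[S,\cdot]\equiv_nE\equiv_nEE.$$

A tree $T$ is *$n$-symmetric* if $T\equiv_nC[V]$ for a context $C$ and a tree $V$ of one of the following forms:

(i) the disjoint union $S\sqcup S$, where $S\neq\emptyset$;

(ii) $E^{\omega^*}E^\omega[F]$, where $E$ is a context with nonempty spine and $F$ is a tree;

(iii) $S$, where $(D,S)$ is an $n$-fork and $S\equiv_nD[\cdot,S]^\omega[F]$ for some tree $F$;

(iv) $D[\cdot,S]^{\omega^*}[S]$, where $(D,S)$ is an $n$-fork.

Here $F$ may be empty. A tree that is not $n$-symmetric is *$n$-rigid*.

**Notation 3.2.** Fix a formula $\varphi(x,X)$. A *marked* tree or context has an additional predicate $X$. A *pointed* tree is a marked tree with a further predicate $\{x\}$, where $x\in X$.

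Let $m\ge2$ exceed the quantifier depth of $\varphi$. The $m$-theory of a pointed tree decides $\varphi(x,X)$. The $(m+1)$-theory of a marked tree determines the set of $m$-theories of its pointed expansions.

Compute a number $N$ that bounds the number of $m$-theories of pointed trees, and the numbers of $(m+1)$-theories of marked trees and of marked contexts. Put

$$M=N2^N,\qquad r(\varphi)=(N+1)M+1.$$

It is essential that $r(\varphi)$ does not depend on $n$. Below, $C,D,F$ carry no marks, and $\dot S$ is $S$ with exactly one marked point.

**Claim 3.3.** *In case (iii) there is $T'\equiv_nT$ in which $\varphi$ fails to choose from some nonempty antichain of rank $\le r(\varphi)$.*

**Proof.** Apply §2 to $D$ and $F$, with $q=m+1$ and with marks. For every term $t$ we have $t[S]\equiv_nS$, by induction on $t$. For pairs this is the condition $D[S,S]\equiv_nS$. In a comb every summand is $n$-equivalent to $D[\cdot,S]$, so (iii) applies.

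Thus $C[t[\dot S]]$, with its marks forgotten, is $n$-equivalent to $T$. Its marked set is a nonempty antichain, of rank $\le\deg t$ by 1.6. It remains to find a term of degree $\le r(\varphi)$ for which $\varphi$ does not choose from the marked set.

By 2.2 there is a term $t^0$ of degree $\le M$ such that $U=t^0[\dot S]$ has a minimal theory $a$. By 2.3 and 2.2 there is a term $t$ of degree $\le M$ satisfying the conclusion of 2.3. All the trees $U_k=t^k[U]$ have theory $a$.

If no marked point of $C[U_N]$ satisfies $\varphi$, we are done. Otherwise let $x$ be such a point. Following the copies that contain $x$, write

$$U_N=P_1\cdots P_N[U],\qquad P_i=t_{v_i}\langle U_{N-i}\rangle,$$

with $x$ in the displayed copy of $U$. For $0\le i\le N$ put $V_i=P_{i+1}\cdots P_N[U]$. This is a copy of $U_{N-i}$ containing $x$. By the choice of $N$ there are $i<j$ with $(V_i,x)\equiv_m(V_j,x)$.

Let $P=P_{i+1}\cdots P_j$, and let $p$ be its theory. Since $P[V_j]=V_i$, composition gives

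$$P^k[(V_j,x)]\equiv_m(V_i,x)\quad\text{for all }k<\omega.\tag{5}$$

Put $W=P^\omega[F]$. By observations (a) and (b), its theory $b$ lies in $H(a)$. We have $pb=b$ because $P[W]\cong W$, and $pb=a$ by the choice of $t$. Hence $W\equiv_{m+1}V_j$. So some marked $y\in W$ satisfies $(W,y)\equiv_m(V_j,x)$.

Since $F$ has no marks, $y$ lies in one of the copies of $P$. Let $y_k$ be the corresponding point $k$ copies further up. Then $(W,y_k)\cong P^k[(W,y)]$, which by (5) is $m$-equivalent to $(V_i,x)$. Therefore the distinct points $y_0,y_1,\ldots$ all satisfy $\varphi$ in $C[P_1\cdots P_i[W]]$.

By (a) and (b), the tree $P_1\cdots P_i[W]$ is obtained from $U$ by a term of degree $\le NM+1$. So it is obtained from $\dot S$ by a term of degree $\le r(\varphi)$. ∎

**Claim 3.4.** *In case (iv) there is $T'\equiv_nT$ in which $\varphi$ fails to choose from some nonempty antichain of rank $0$.*

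**Proof.** Put $S_0=\dot S$ and $S_{k+1}=D[S_k,S_k]$. Choose $i<j$ with $S_i\equiv_mS_j$ as marked trees. Let $U=S_i$ and $t=(\bullet,\bullet)^{j-i}$. Then $U_k=t^k[U]\equiv_mU$ for all $k$.

For a leaf $v$ of $t$, the $m$-theory $s_v$ of the marked context $t_v\langle U_k\rangle$ does not depend on $k$. For a word $w$ of leaves, let $s_w$ be the corresponding product. In the semigroup $\mathcal S$ generated by the $s_v$, choose an idempotent $f=s_w$, with $w$ nonempty, such that $|f\mathcal Sf|$ is least. By 1.5 every $g\in f\mathcal Sf$ has a power equal to $f$. So (1) gives

$$f^{\omega^*}g=g^{\omega^*}g=g^{\omega^*}=f^{\omega^*}.\tag{6}$$

Write the left-infinite word $\cdots www$ as $\cdots v_2v_1v_0$. Identify $U_k$ with the copy at the leaf $v_k$ in $U_{k+1}=t[U_k]$, and let $W=\bigcup_kU_k$. The copies of $U$ in $W$ correspond to the *addresses* $\cdots v'_1v'_0$ that agree with $\cdots v_1v_0$ in all but finitely many places. For the copy with such an address,

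$$W=\big(\cdots t_{v'_1}\langle U_1\rangle\,t_{v'_0}\langle U_0\rangle\big)[U].$$

With the marks forgotten, the fork conditions make each factor $n$-equivalent to $D[\cdot,S]$, and make $U$ $n$-equivalent to $S$. Hence $T'=C[W]\equiv_nT$. The marked set is a nonempty antichain. It has rank $0$, because each element of $W$ has only finitely many marked points above it.

Let $x$ be a marked point, and write the address of its copy of $U$ as $\cdots www\,u$. Choose a word $w'\ne w$ of the same length as $w$. Let $x'\neq x$ be the corresponding point in the copy with address $\cdots www\,w'w\,u$. Applying (6) to $g=fs_{w'}f$ gives $(W,x)\equiv_m(W,x')$. So $x$ satisfies $\varphi$ in $T'$ if and only if $x'$ does. Thus $\varphi$ does not choose from the marked set. ∎

**Theorem 3.5.** *If $T$ is $n$-symmetric, then for every $\varphi$ there is $T'\equiv_nT$ in which $\varphi$ fails to choose from some $r(\varphi)$-small set.*

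**Proof.** Cases (iii) and (iv) are 3.3 and 3.4. In cases (i) and (ii) take $T'=C[V]$. In (i), let $X$ consist of the two copies of a point of $S$. In (ii), let $X$ consist of all copies of a point of the spine of $E$, which form a chain of type $\mathbb Z$. In each case an automorphism of $T'$ preserves $X$ and moves all its points. ∎

## 4. Chains in rigid trees

In this section $T$ is $n$-rigid and $\mathcal S$ is the monoid of $n$-theories of contexts. We now let $N$ be the number of formally possible $n$-theories of contexts. For $x<y$ put

$$\tau(x,y)=Th^n(T_{\ge x}/T_{\ge y}),\qquad \|x,y\|=|\mathcal S\,\tau(x,y)\,\mathcal S|\in\{1,\dots,N\}.$$

For $x<y<z$ we have $\tau(x,y)\tau(y,z)=\tau(x,z)$. Hence $x'\le x<y\le y'$ implies $\|x',y'\|\le\|x,y\|$. Each condition $\|x,y\|=d$ is definable.

**Claim 4.1.** *There is no increasing sequence $(x_i)_{i\in\mathbb Z}$ for which $\|x_i,x_j\|$ is the same for all $i<j$.*

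**Proof.** Suppose there is one. By Ramsey's theorem we may assume that $\tau(x_i,x_j)=e$ for $i<j\le0$, and $\tau(x_i,x_j)=f$ for $1\le i<j$. Both $e$ and $f$ are idempotent.

Put $u=\tau(x_{-1},x_2)$. Then $u=euf$, so the ideal generated by $u$ is contained in those generated by $e$ and by $f$. All three have the same size, so they coincide. Take $v$ from 1.5(3). By (1), $uf^\omega=u(vu)^\omega=e^\omega$.

Thus $\sum_{i\in\mathbb Z}T_{\ge x_i}/T_{\ge x_{i+1}}$ has theory $e^{\omega^*}uf^\omega=e^{\omega^*}e^\omega$. The cone $\bigcup_iT_{\ge x_i}$ now witnesses 3.1(ii), a contradiction. ∎

For a subset $Y$ of a chain, a *run* of $Y$ is a maximal nonempty convex set that is contained in $Y$ or disjoint from $Y$. We can express that the runs are well ordered, by saying that every nonempty subset of the chain meets a first run. Saying this in both directions expresses that there are finitely many runs.

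**Lemma 4.2.** *There is a formula, depending only on $n$, which for every nonempty initial segment $A$ of an $n$-rigid tree defines from $A$ a well order of the initial segments contained in $A$.*

**Proof.** Call a convex set $J\subseteq A$ *$d$-flat* if $\|x,y\|\ge d$ for all $x<y$ in $J$. Then $A$ is $1$-flat, and nonempty $(N+1)$-flat sets are singletons.

*Step 1. Splitting a $d$-flat set $J$.* Call a pair $x<y$ in $J$ *long* if $\|x,y\|=d$. Widening a long pair inside $J$ keeps it long. Call a monotone sequence long if its consecutive pairs are long.

Let $J^+$ be the set of points of $J$ at which an infinite descending long sequence starts. This is a final segment of $J$. Put $J^-=J\setminus J^+$. There is no infinite descending long sequence in $J^-$. By 4.1 there is no infinite ascending long sequence in $J^+$.

For a nonempty final segment $R$ of $J^-$ let

$$\mathrm{first}(R)=\{y\in R:\text{there is no long pair }x<y\text{ with }x\in R\}.$$

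This set is downward closed in $R$ and $(d+1)$-flat. It is nonempty, since otherwise $R$ would contain an infinite descending long sequence. Removing such sets one after another, transfinitely, partitions $J^-$ into a well ordered sequence of $(d+1)$-flat sets.

This partition is definable from $J$. Consider the sets $Y\subseteq J^-$ whose runs are well ordered and such that each run equals $\mathrm{first}(R)$, where $R$ is its upward closure in $J^-$. The union of the parts with even ordinal index is such a set. By transfinite induction, the runs of any such set are exactly the parts.

Dually, $J^+$ has a definable partition into an inversely well ordered sequence of $(d+1)$-flat sets.

*Step 2. Ordering the points.* Apply Step 1 for $d=1,\dots,N$, each time to all the parts obtained so far. Counting the division into $J^-$ and $J^+$ as a separate stage, we get definable equivalence relations $\sim_0,\dots,\sim_{2N}$ on $A$ with convex classes. The first has one class and the last is equality. Each $\sim_i$-class is a well ordered or inversely well ordered union of $\sim_{i+1}$-classes.

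Order these subclasses by $<$ if that is a well order, and by $>$ otherwise. The resulting lexicographic order has finite depth, so it is a definable well order of $A$.

*Step 3. Ordering the initial segments.* Every initial segment $I\subseteq A$ is, for some $i$ and $x$, the part of $A$ below the $\sim_i$-class of $x$, with or without that class. This is clear for $I=\emptyset$ and $I=A$. Otherwise take the greatest $i$ such that some $\sim_i$-class meets both $I$ and $A\setminus I$. Then $i<2N$, and among the subclasses of this class there is a first one outside $I$ or a last one inside $I$.

So $I$ has a code in $\{0,\dots,2N\}\times\{0,1\}\times A$. Well order the codes using Step 2, and compare initial segments by their least codes. ∎

## 5. Rigid trees

**Lemma 5.1.** *From $n$ one can compute a formula $\psi_n(x,y)$ that well orders every $n$-rigid tree.*

**Proof.** Let $T$ be $n$-rigid. "Theory" now means $n$-theory, and $\tau$ and $\mathcal S$ are as in §4. We remove finitely many definable chains from each cone, and show that repeating this gives a well founded decomposition of $T$.

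*Step 1. The chains.* Let $K$ be a cone, $e$ a theory of contexts and $h$ a theory of trees. Call $y\in K$ an *$(e,h)$-anchor* if $y$ is the greatest element of a chain $Y\subseteq K$ such that:

- $Y$ has no least element, and every element of $K$ lies above a member of $Y$;
- $\tau(z,z')=e$ for all $z<z'$ in $Y$;
- $Th^n(T_{\ge z})=h$ for all $z\in Y$.

Consider the following subsets of $K$, listed in a fixed order:

- the set of minimal elements of $K$, which has at most one member;
- for each $(e,h)$, the downward closure in $K$ of the set of $(e,h)$-anchors;
- for each $(e,h)$, the union $W_{e,h}(K)$ of the sets $b(K')\cap K$, over all cones $K'\subsetneq K$ with $Th^n(K/K')=e$ and $Th^n(K')=h$.

Replace by $\emptyset$ each set on the list that is not a chain. Call the results $B_1(K),\dots,B_k(K)$, and call their union $B(K)$. These sets are downward closed in $K$ and uniformly definable from $K$. The *children* of $K$ are the components of $K\setminus B(K)$.

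*Step 2. $B(K)$ is nonempty.* This is clear if $K$ has a minimal element, so suppose it has none. For $x\in K$, the chain $\{y\in K:y\le x\}$ has a coinitial subset whose reverse order type is a limit ordinal. Apply 1.5(4) to this subset, with the opposite multiplication. Then pass to a coinitial subset on which $Th^n(T_{\ge z})$ is constant. This shows that an $(e,h)$-anchor exists for some $(e,h)$, and $e$ is idempotent. It suffices to show that the $(e,h)$-anchors form a chain.

Suppose $y_1,y_2$ are incomparable anchors, with witnesses $Y_1,Y_2$. Choose $z_3<z_2<z_1<z_0$ below both of them, with $z_0,z_3\in Y_2$ and $z_1,z_2\in Y_1$. Put $g=\tau(z_2,y_2)$. Then

$$\tau(z_2,y_1)=e,\qquad g=e\,\tau(z_1,z_0)\,e,\qquad \tau(z_3,z_2)\,g=e.$$

So $g$ has the left inverse $e\,\tau(z_3,z_2)\,e$ in $e\mathcal Se$. Hence $g^j=e$ for some $j\ge1$.

Write $T_{\ge z_2}=D[T_{\ge y_1},T_{\ge y_2}]$ and put $S=T_{\ge y_1}$. Then $D[S,S]\equiv_nS$. The context $D[\cdot,S]$ has theory $e$, and $G=D[S,\cdot]$ has theory $g$. Define a double context $D'$ by $D'[V,V']=D[V,G^{j-1}[V']]$. Since $G[S]\equiv_nS$, both $D'[\cdot,S]$ and $D'[S,\cdot]$ have theory $e$, and $D'[S,S]\equiv_nS$. So $(D',S)$ is an $n$-fork.

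Take a descending $\omega$-sequence in $Y_1$ starting at $y_1$. The union of the cones above its members has theory $e^{\omega^*}h$. This gives 3.1(iv), a contradiction.

*Step 3. There is no infinite sequence of cones in which each is a child of the preceding one.* Such a sequence is strictly decreasing by Step 2. Ramsey's theorem gives a subsequence $K_0\supsetneq K_1\supsetneq\cdots$ with $Th^n(K_i)=h$ and $Th^n(K_i/K_j)=e$ for all $i<j$. Then $e$ is idempotent, $h=e^\omega\,Th^n(\bigcap_iK_i)$, and $K_1\cap B(K_0)=\emptyset$.

Suppose two of the cones in the definition of $W_{e,h}(K_0)$ are disjoint, say $K'$ and $K''$. Write $K_0=D[K',K'']$. Then $(D,K')$ is an $n$-fork and $T\equiv_n(T/K_0)[K']$, so 3.1(iii) holds. This is impossible.

Those cones are therefore nested. So $W_{e,h}(K_0)$ is a chain, and it is contained in $B(K_0)$. But it includes $b(K_2)\cap K_1$, which is nonempty by 1.2(2). This contradicts $K_1\cap B(K_0)=\emptyset$.

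*Step 4. The blocks.* A *block* is a cone obtained from a component of $T$ by passing to a child finitely many times. By Step 3, the blocks containing a given point $x$ form a finite sequence, and $x\in B(K)$ for the last one, $K$.

Being a block is definable. A cone $K$ is a block if and only if some $Y\subseteq b(K)$ has finitely many runs, and each run has the form $b(L')\setminus b(L)$ for cones $L\supseteq L'\supseteq K$ with $L'$ a child of $L$. For a block, take $Y$ to be the union of every second such difference along the sequence leading to $K$. Conversely, by 1.2(2) a cone containing $K$ is determined by its base. So the pairs $L,L'$ of consecutive runs fit together into a sequence that leads from a component of $T$ to $K$.

*Step 5. Ordering the pieces of a block.* The *pieces* of $K$ are its children and the singletons $\{x\}$ with $x\in B(K)$. They partition $K$. Assign to a child $K'$ the initial segment $I=b(K')$ and the tag $Th^n(K')$. Assign to a point $x\in B(K)$ the initial segment $I=\{y:y\le x\}$ and a special tag. Distinct pieces receive distinct pairs, because two disjoint cones with the same base and theory would give 3.1(i).

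In both cases $I\cap K$ is a nonempty chain contained in $B(K)$. Its intersections with the finitely many $B_j(K)$ are downward closed in it, so one of them is all of it. Thus $I\subseteq A_j=b(K)\cup B_j(K)$ for some $j$.

Order the pieces first by the least such $j$. Break ties by the position of $I$ in the well order that 4.2 gives for $A_j$, and then by a fixed order of the tags. This is a well order, uniformly definable from $K$. The components of $T$ also have distinct theories, by 3.1(i), and we order them by their theories.

*Step 6. The well order.* Compare points of different components by their components. If $x\ne y$ lie in one component, take the smallest block containing both. They lie in different pieces of it, and we compare those pieces. This lexicographic order is linear and definable.

Given a nonempty set $X$, take the first component that meets $X$, then its first piece that meets $X$, and so on. By Step 3 this ends at a point of some $B(K)$. That point is the least element of $X$.

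Finally we check effectiveness. The formula was built from the list of formally possible theories and from the function $s\mapsto|\mathcal Ss\mathcal S|$, which we need not be able to compute. Build a formula in the same way for each of the finitely many functions from that list into $\{1,\dots,N\}$. Being a well order is expressible, so we let $\psi_n$ use the first of these formulas that defines one. ∎

We can now prove the results stated in the introduction.

**Theorem 5.2.** *From $\varphi(x,X,\bar Z)$ one can compute $r<\omega$ and $\psi(x,y,\bar Z)$ such that, for every tree $T$ and every $\bar P$, if $\varphi(x,X,\bar P)$ chooses from all $r$-small sets, then $\psi(x,y,\bar P)$ well orders $T$.*

**Proof.** Let $r=r(\varphi)$. By 1.6(4), the statement "$\varphi$ chooses from every $r$-small set" is a sentence. Let $n$ be its quantifier depth. If $T$ satisfies it, then so does every $T'\equiv_nT$. Hence $T$ is $n$-rigid by 3.5. Take $\psi=\psi_n$. ∎

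**Conclusion 5.3.** *For any class $\mathcal K$ of coloured trees, and in particular for a single tree, the following are equivalent. No parameters other than the colours are allowed.*

(a) *One formula chooses from all chains of type $\mathbb Z$ and all nonempty antichains of finite rank in every member of $\mathcal K$.*

(b) *One formula defines a choice function in every member of $\mathcal K$.*

(c) *One formula well orders every member of $\mathcal K$.*

(d) *For some $n$, all members of $\mathcal K$ are $n$-rigid.*

**Proof.** The proof of 5.2 gives (a)⇒(d), and 5.1 gives (d)⇒(c). The implications (c)⇒(b)⇒(a) are immediate. ∎

In the last two statements, one colour of $2^{<\omega}$ marks the left successors, so both successor relations are definable.

**Conclusion 5.4.**

1. *For every $\varphi$ and all parameters, there is a nonempty antichain $X\subseteq2^{<\omega}$ of rank $\le r(\varphi)$ from which $\varphi$ does not choose. The downward closure of $X$ is thin.*
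2. *No formula defines a choice function on all thin subtrees of $2^{<\omega}$.*
3. *For every $r$, some formula chooses from all nonempty antichains of $2^{<\omega}$ of rank $\le r$. Hence the number $r$ in 5.2 cannot be made independent of $\varphi$.*

**Proof.** (1) The binary tree has no chain of type $\mathbb Z$. If there were no such $X$, then 5.2 would give a well order, and hence a choice function, definable with parameters in $2^{<\omega}$. There is none, by [GuSh] or by the theorem of [LiSh] quoted in §0.

If the downward closure of $X$ had uncountably many infinite branches, it would contain a perfect subtree. By induction on $k$, the set $X\cap T_{\ge x}$ would then have rank $\ge k$ for every node $x$ of that subtree. So $X$ would not have finite rank.

(2) Such a formula, relativized to the downward closure of $X$, would contradict (1).

(3) We use induction on the rank $k\le r$ of $X$, which a formula can determine. If $k=0$, then $X$ is finite by König's lemma, and we take its leftmost element.

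Let $k\ge1$. By 1.6(1), the nodes $x$ for which $X\cap T_{\ge x}$ has rank $k$ form a nonempty downward closed set without maximal elements. Let $x_0<x_1<\cdots$ be its leftmost branch. Infinitely many slices of $X$ along this branch are nonempty. Only finitely many have rank $k$, since otherwise $X$ would have rank $\ge k+1$. Take the first nonempty slice of rank $<k$, and apply the induction hypothesis to it. ∎

**Conclusion 5.5.** *Given a sentence $\sigma$, it is decidable whether a single formula defines a choice function on all coloured downward closed subtrees of $2^{<\omega}$ that satisfy $\sigma$. If so, a formula that well orders all of them can be computed.*

**Proof.** Up to isomorphism, these trees are the models of a sentence computable from $\sigma$. Let $n$ be its quantifier depth. If $\psi_n$ well orders all of them, the answer is positive. Otherwise one of them is $n$-symmetric by 5.1. Then by 3.5 every formula fails in some member of the class. Whether $\psi_n$ well orders all of them is a monadic statement about $2^{<\omega}$, and the monadic theory of $2^{<\omega}$ is decidable [Ra]. ∎
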